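\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{NONLINEAR METRIC FLUCTUATIONS IN SEMICLASSICAL GRAVITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Einstein-Langevin equation is extended beyond linear order in the metric fluctuations. For a scalar field in any Hadamard state we construct a Gaussian source that depends causally on the full metric, has the exact noise kernel of that metric, and is exactly conserved with respect to it. With coarse-grained noise, the resulting equation can be solved to all orders in Newton's constant without symmetry. Its reduction to a closed universe, for conformal coupling and any mass, is well posed non-perturbatively and without a cutoff, and the noise kernel alone fixes the law of the solution. For other couplings the cutoff cannot be removed with square-integrable curvature.
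\end{abstract}

\section{Introduction}

Semiclassical gravity couples a classical metric to the mean stress-energy tensor of quantum fields, and so ignores the fluctuations of that tensor. Mart\'{\i}n and Verdaguer included them by adding a Gaussian source whose covariance is the noise kernel \cite{mv,mv2}. Their Einstein-Langevin equation is linear in the metric perturbation. The source is computed on a fixed background and is conserved only with respect to that background, so the Bianchi identity in general prevents the use of the same source at second order. The general theory has kept this linear form \cite{reviews,fgm}, in which it reproduces the symmetrized metric two-point function of the large $N$ theory at leading order \cite{hrv}.

Fluctuations that grow large require a nonlinear equation. Its source should have the noise kernel of the actual metric, but that metric is itself a functional of the source. Langevin equations nonlinear in the scale factor have been derived formally in cosmology \cite{cosmo,cv}. The closest to ours is that of Calzetta and Verdaguer \cite{cv}, who work to lowest order in the coupling of the field to the expansion, so that the noise has a fixed kernel. Existence theorems are known for the noiseless equation in cosmology \cite{exist} and for its linearization about flat space \cite{galanda}. We know of no general construction of a source conserved with respect to the fluctuating metric, and of no existence theorem for an equation with such a source.

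We give the construction in Sec.~3, solve the equation to all orders in Sec.~4, and solve its cosmological reduction non-perturbatively in Sec.~5. The idea is to put the noise into the two-point function of the field and let the field equation transport it. Random initial data are used in this way in the stochastic mean-field method of nuclear physics, and noise in correlation functions was studied by Calzetta and Hu \cite{meanfield}. Bates \cite{bates} used the stress tensor of a classical random field, which gives a different, non-Gaussian source. Our use of one-sided wave front sets is taken from the construction of Wick polynomials \cite{bfk}.

\section{The semiclassical Einstein equation and the noise kernel}

Let $(M,g_0)$ be a connected four-dimensional globally hyperbolic spacetime, $\Sigma$ a smooth spacelike Cauchy surface, and $M_-$ its chronological past. Let $\mathcal G$ be the set of smooth globally hyperbolic metrics that equal $g_0$ on $M_-$ and have $\Sigma$ as a Cauchy surface. The region $M_-$ serves to specify the state; the gravitational equations are imposed to its future.

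The matter is a real scalar field with wave operator $P=\Box-m^2-\zeta R$, and we put $\nu=\zeta-1/6$. Fix a Hadamard state on $M_-$, not necessarily pure or Gaussian, represented by a vector $\Omega$ in its GNS Hilbert space. A solution $u$ on $M_-$ has a unique extension to $(M,g)$, namely $\Pi_gu=\Delta_g[P,\chi]u$. Here $\Delta_g$ is the retarded minus the advanced Green operator, and $\chi$ rises from $0$ to $1$ between two Cauchy surfaces in $M_-$. The quantum field on $(M,g)$ is $\Pi_g\phi$.

Write the classical stress-energy tensor as $T_{ab}(u)=[D_{ab}(u\otimes u)]$, where $D_{ab}$ is a real bidifferential operator and the brackets denote the coincidence limit. For every smooth $u$,
\begin{equation}
\nabla^aT_{ab}(u)=(Pu)\nabla_bu,\qquad
g^{ab}T_{ab}(u)=(3\nu\Box-m^2)u^2+uPu. \label{classical}
\end{equation}
With $\kappa=8\pi G$, the semiclassical Einstein equation is $E_{ab}[g]=0$, where
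\begin{equation}
E_{ab}[g]=\kappa^{-1}(G_{ab}+\Lambda g_{ab})-2(\alpha A_{ab}+\beta B_{ab})-\langle T^R_{ab}\rangle[g],
\end{equation}
and $A_{ab}$, $B_{ab}$ are the variations of the Weyl-squared and $R^2$ actions.

We use the following known facts.
\begin{itemize}
\item[(F1)] In local coordinates, for a test function $f$, the norm $\|\phi(fe^{ik\cdot x})\Omega\|$ is polynomially bounded in $k$. It decreases rapidly, microlocally, outside one half $\mathcal N$ of the null cone. The two-point function maps test functions to smooth functions \cite{radz}.
\item[(F2)] The truncated $n$-point functions with $n\ne2$ are smooth (Ref.~\cite{sanders}, Theorem 4.2).
\item[(F3)] The wave front relation of $\Delta_g$ connects only nonzero null covectors on the same bicharacteristic \cite{radz}.
\item[(F4)] $\langle T^R_{ab}\rangle[g]$ is conserved, and is smooth along smooth finite-parameter families of compactly supported changes of $g$ \cite{hw}.
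\end{itemize}

The fluctuations are described by the vector-valued distribution
\[
\Theta(x,y)=\bigl(\phi(x)\phi(y)-\langle\phi(x)\phi(y)\rangle\bigr)\Omega
\]
on $M_-\times M_-$. It solves the field equation in each variable, and it is symmetric because the commutator is a c-number. The counterterms cancel in $t_g=T^R-\langle T^R\rangle$, so for a real test tensor $f$ point splitting gives
\begin{equation}
t_g(f)\Omega=\int f^{ab}\,[D_{ab}(\Pi_g\otimes\Pi_g)\Theta]\,dv_g. \label{split}
\end{equation}
The noise kernel of $g$ is
\begin{equation}
N[g](f,f')=\tfrac12\langle\{t_g(f),t_g(f')\}\rangle=\Re\,\langle t_g(f)\Omega,t_g(f')\Omega\rangle. \label{noise}
\end{equation}
This is four times the kernel of Ref.~\cite{mv}, and our source $\xi$ corresponds to their $2\xi$.

\section{The nonlinear Einstein-Langevin equation}

Let $\mathcal H$ be the closed span of the vectors $\Theta(F)$, with $F$ a test function. Apply the Gram-Schmidt procedure to a countable dense set of these vectors to get an orthonormal basis $e_j$ of $\mathcal H$, and put $\theta_j=\langle e_j,\Theta\rangle$. Let $z_j$ be complex random variables whose real and imaginary parts are all independent standard Gaussians. Define
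\begin{equation}
\xi^J_{ab}[g]=\Re\sum_{j\le J}z_j\,[D_{ab}(\Pi_g\otimes\Pi_g)\theta_j],
\qquad \xi_{ab}[g]=\lim_{J\to\infty}\xi^J_{ab}[g]. \label{source}
\end{equation}
We call $\xi^J$ the coarse-grained noise. The nonlinear Einstein-Langevin equation is
\begin{equation}
E_{ab}[g]=\epsilon\,\xi_{ab}[g]. \label{EL}
\end{equation}
Here $\epsilon=1$ for one field. For several identical fields, after rescaling the couplings, $\epsilon^{-2}$ is their number. If $E[g_0]=0$ and $g=g_0+\epsilon h$, the terms of first order in $\epsilon$ form the equation of Ref.~\cite{mv}.

Since the solution is random, the source must be defined for all metrics outside a single null set. The following theorem provides this.

\begin{theorem}\label{t:source}
The tensors $\xi^J[g]$ are smooth. There is one event of probability one on which the limit (\ref{source}) exists as a distribution for every $g\in\mathcal G$. On this event both $\xi^J$ and $\xi$ have the following properties.
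\begin{itemize}
\item[(a)] For every $g$, $\nabla^a\xi_{ab}[g]=0$, with $\nabla$ the connection of $g$. If $m=\nu=0$, then also $g^{ab}\xi_{ab}[g]=0$.
\item[(b)] If $g=\tilde g$ on an open set $O\supset M_-$ that contains its own causal past for both metrics, then $\xi[g]=\xi[\tilde g]$ on $O$.
\item[(c)] $\xi[\varphi^*g]=\varphi^*\xi[g]$ for every diffeomorphism $\varphi$ that is the identity on $M_-$.
\end{itemize}
Moreover:
\begin{itemize}
\item[(d)] For each fixed $g$, $\xi[g]$ is centered Gaussian with covariance $N[g]$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Singularities of $\Theta$.} Expand the kernel $\langle\Theta(x',y'),\Theta(x,y)\rangle$ in truncated functions. The subtraction in $\Theta$ removes every term containing a two-point function of the pair $(x,y)$ or of the pair $(x',y')$. By (F2), the only singular factors left are two-point functions joining a primed to an unprimed point. By (F1) the kernel therefore maps test functions to smooth functions. So each $\theta_j$ is a smooth symmetric bisolution, and $\xi^J[g]$ is smooth.

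Put $f_k=fe^{ik\cdot x}$ and $f'_l=f'e^{il\cdot y}$. The same expansion and the Schwarz inequality give
\[
\|\Theta(f_k\otimes f'_l)\|^2\le C\|\phi(f_k)\Omega\|^2\|\phi(f'_l)\Omega\|^2+O\bigl((1+|k|+|l|)^{-\infty}\bigr).
\]
Define the closed conic set
\[
\Gamma=\{(x,k;y,l):\ k,l\in\mathcal N\cup\{0\},\ (k,l)\neq0\}.
\]
At a point outside $\Gamma$ one of the covectors, say $k$, is nonzero and not in $\mathcal N$. In a small conic neighborhood $|k|\ge c|l|$ with $c>0$, so the right side decreases rapidly there by (F1).

\emph{Convergence on $M_-\times M_-$.} For a cutoff function $F$ in a chart and a cone $\mathcal V$, consider the Hilbert seminorm
\[
\|u\|_*^2=\int_{\mathcal V}(1+|k|+|l|)^{2s}\,|\widehat{Fu}(k,l)|^2\,dk\,dl .
\]
We allow two cases. Either $\mathcal V$ is the whole space and $s$ is sufficiently negative, or $\operatorname{supp}F\times\mathcal V$ lies in one of the conic neighborhoods just found and $s$ is arbitrary. In both cases Parseval's identity gives
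\[
\sum_j\|\theta_j\|_*^2=\int_{\mathcal V}(1+|k|+|l|)^{2s}\,\|\widehat{F\Theta}(k,l)\|^2\,dk\,dl<\infty .
\]
A series of independent centered Hilbert-space vectors with summable variances converges almost surely. Countably many of these seminorms suffice to give convergence in H\"ormander's space $\mathcal D'_\Gamma$. Hence $\sum_jz_j\theta_j$ converges in $\mathcal D'_\Gamma$ on an event of probability one. This event does not involve $g$.

\emph{Transport and coincidence limit.} Take any $g\in\mathcal G$, and let $\Gamma_g$ be the analogue of $\Gamma$ on $(M,g)$. By (F3), the wave front relation of $\Pi_g\otimes\Pi_g$ acts on each of the two covectors separately. It relates zero only to zero, and $\mathcal N$ only to $\mathcal N$. By global hyperbolicity, the output near a compact set depends on the input in a compact set. So $\Pi_g\otimes\Pi_g:\mathcal D'_\Gamma\to\mathcal D'_{\Gamma_g}$ is sequentially continuous (Ref.~\cite{horm}, Theorems 8.2.9 and 8.2.13, and Ref.~\cite{bdh}).

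The set $\Gamma_g$ contains no point $(x,k;x,-k)$. Restriction to the diagonal is therefore defined and sequentially continuous on $\mathcal D'_{\Gamma_g}$ (Ref.~\cite{horm}, Theorem 8.2.4). This proves the existence of the limit (\ref{source}).

\emph{Properties.} By linearity and density, the identities (\ref{classical}) extend from $u\otimes u$ to all smooth symmetric functions of two points. Applied to the bisolutions $(\Pi_g\otimes\Pi_g)\theta_j$, they give (a) for $\xi^J$. Uniqueness in the Cauchy problem and the covariance of $D_{ab}$ give (b) and (c). All three pass to the limit. Finally, by (\ref{split}),
\[
\xi[g](f)=\Re\sum_jz_j\langle e_j,t_g(f)\Omega\rangle ,
\]
and Parseval's identity gives (d).
\end{proof}

Thus (\ref{EL}) is the semiclassical equation with the two-point function shifted by the random bisolution $\epsilon\Re\sum_jz_j\theta_j$. The shifted function need not be positive, and we do not interpret it as a state.

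The construction also fixes the correlations between the sources of different metrics, which $N[g]$ does not prescribe. These correlations do not affect a causal dynamics, as we now show for a dynamics in discrete steps.

Suppose a metric is assembled at levels $t_0<\dots<t_r$ of a function $t$, with countably many possible outcomes in $\mathcal G$. All outcomes agree on $\{t<t_0\}\supset M_-$, and for all of them each set $\{t<t_j\}$ contains its own causal past. At step $j$, a measurable rule uses the earlier choices and the noise on $\{t<t_j\}$ to extend the metric to $\{t<t_{j+1}\}$, where $t_{r+1}=\infty$.

\begin{lemma}\label{l:law}
The law of the resulting metric is the same for every family of sources $\tilde\xi[g]$ with properties (b) and (d).
\end{lemma}

\begin{proof}
Fix an outcome $g_*$. Let $\mathcal A$ be the set of noise histories for which the rules make the choices leading to $g_*$. By (b) and induction on $j$, the outcome is $g_*$ exactly when $\tilde\xi[g_*]\in\mathcal A$. By (d), the probability of this event depends only on $N[g_*]$.
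\end{proof}

\section{The solution to all orders}

Exact conservation removes the obstruction from the Bianchi identity at every order. We expand in $\kappa$, as in the method of order reduction \cite{ps}.

\begin{theorem}\label{t:orders}
Let $G_{ab}[g_0]+\Lambda (g_0)_{ab}=0$. If $\Sigma$ is compact, assume that $g_0$ has no Killing fields. Let $\mathcal K\subset I^+(\Sigma)$ be compact and $J$ finite. Then there are smooth tensors $h_n$, compactly supported in $I^+(\Sigma)$ and polynomial in $z_1,\bar z_1,\dots,z_J,\bar z_J$, with the following property. For every $r$, the metric $g=g_0+\sum_{n=1}^r\kappa^nh_n$ satisfies
\[
\kappa\bigl(E_{ab}[g]-\epsilon\,\xi^J_{ab}[g]\bigr)=O(\kappa^{r+1})
\]
near $\mathcal K$, with all derivatives, as $\kappa\to0$ at fixed $z_j$.
\end{theorem}

\begin{proof}
Replace $\mathcal K$ by its causal hull. It is then compact and has a basis of causally convex neighborhoods. For small $\kappa$ the metrics considered belong to $\mathcal G$. By (F4) and Theorem \ref{t:source}(a), the left side is conserved with respect to $g$. It is smooth in $\kappa$, by (F4) and the smooth dependence of solutions of wave equations on parameters. Its Taylor coefficients are polynomials in the $z_j,\bar z_j$.

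Suppose $h_1,\dots,h_{n-1}$ have been chosen so that the coefficients of order less than $n$ vanish on a causally convex neighborhood $O\subset I^+(\Sigma)$ of $\mathcal K$. The coefficient $S_{ab}$ of $\kappa^n$ is then conserved on $O$ with respect to $g_0$. Adding $\kappa^nh_n$ changes it by $\mathcal Lh_n$, where $\mathcal L$ is the linearization of $G_{ab}+\Lambda g_{ab}$. It remains to solve $\mathcal Lh_n=-S$ near $\mathcal K$. We may treat each monomial in $z_j,\bar z_j$ and each component of $O$ separately.

Let $\Sigma'$ be a smooth spacelike Cauchy surface of that component. If it is compact, it is a Cauchy surface of $M$, and we set $B=\Sigma'$. Otherwise let $B\subset\Sigma'$ be a relatively compact open set containing all points of $\Sigma'$ causally related to $\mathcal K$.

Let $\mathcal C$ be the linearized constraint operator. Its adjoint acts on lapse-shift pairs $y$. Up to algebraic isomorphisms and terms of lower weight, $\mathcal C^*y$ consists of the Hessian of the lapse and the symmetrized derivative of the shift. Korn's inequality therefore gives
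\[
\|y\|_{H^2\times H^1}\le C\bigl(\|\mathcal C^*y\|_{L^2}+\|y\|_{H^1\times L^2}\bigr),
\qquad y\in H^2_0(B)\times H^1_0(B).
\]
Solutions of $\mathcal C^*y=0$ are the initial data of Killing fields \cite{moncrief}. In the compact case they vanish by hypothesis. In the other case, extension by zero gives Killing data on $\Sigma'$ that vanish on an open set, and so vanish everywhere. By compactness of the Sobolev embedding, the last term of the inequality can thus be dropped.

The Lax-Milgram lemma and interior elliptic regularity now give a smooth solution of $\mathcal C\mathcal C^*y=s$ on $B$ for any smooth $s$ on $\Sigma'$. Hence the constraints with source $-S$ can be solved on $B$. Evolve the data in the de Donder gauge on the domain of dependence of $B$, which contains the relevant part of $\mathcal K$. The gauge condition propagates because the constraints hold and $S$ is conserved. Multiplying by a cutoff equal to one near $\mathcal K$ gives $h_n$.
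\end{proof}

\section{The closed universe}

\subsection{The reduced equations}

Let $M=\mathbb R\times S^3$ with metric $a^2(-d\eta^2+ds^2_{S^3})$ and $a=e^\sigma$. The past history $\sigma_0(\eta)$, $\eta\le0$, is any smooth function that is constant for $\eta\le\eta_-<0$. The field is in the ground state of this static era. As in Refs.~\cite{cosmo,cv}, we keep only the homogeneous part of the noise, that is, its $SO(4)$ average. Averaging preserves conservation and causality. Put
\[
q=1+\sigma'^2,\qquad p=a^2R'=6(\sigma'''-2\sigma'q),\qquad V=a^2(m^2+\nu R),
\]
where $a^2R=6(\sigma''+q)$. The ground state exists if $V_-=V(\eta_-)>-1$, which we assume.

The field $a\phi$ consists of oscillators labeled by $n\ge1$, with multiplicity $n^2$. Their mode functions obey
\[
u_n''+\omega_n^2u_n=0,\qquad \omega_n^2=n^2+V,
\]
with $u_n=(2\omega_n)^{-1/2}e^{-in\eta_-}$ and $u_n'=-i\omega_nu_n$ at $\eta_-$. Up to constant multiples of $R$ and $m^2$ (compare Ref.~\cite{ap}),
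\begin{equation}
\langle\phi^2\rangle=\frac{F-V\sigma/4}{2\pi^2a^2},\qquad
F=\sum_{n\ge1}\Bigl(n^2|u_n|^2-\frac n2+\frac V{4n}\Bigr). \label{F}
\end{equation}
To see this, split the points by an angle $r$ at equal times, which weights the $n$th term by $\sin nr/(n\sin r)$. The terms $n/2$ give the massless conformal vacuum, whose renormalized value is a multiple of $R$. The terms $-V/4n$ give $(V/8\pi^2a^2)\log r$, whereas the Hadamard subtraction contains $(V/8\pi^2a^2)\log(ar)$.

Acting on $\Omega$, the fluctuation of $\int_{S^3}(a\phi)^2$ is $\sqrt2\sum_nn\bar u_n^2e_n$, where the $e_n$ are orthonormal invariant two-particle vectors. We use them as basis vectors in (\ref{source}) and conjugate the $z_n$. The averaged noise in $\phi^2$ is then $\psi/2\pi^2a^2$, with
\begin{equation}
\psi=\sqrt2\sum_{n\ge1}n\Re(z_nu_n^2). \label{psi}
\end{equation}
Coarse graining now means keeping only $n\le J$ in (\ref{psi}).

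Up to constant multiples of $\Box R$, $R$ and $1$, the trace of $\langle T^R_{ab}\rangle$ is \cite{trace}
\[
(3\nu\Box-m^2)\langle\phi^2\rangle+\frac{(m^2+\nu R)^2}{32\pi^2}+\frac{R_{abcd}R^{abcd}-R_{ab}R^{ab}}{2880\pi^2}.
\]
The last term equals $-\sigma''q/240\pi^2a^4$. The trace of (\ref{EL}) is therefore
\begin{equation}
\gamma\Box R+c_1R+c_0+\frac{\sigma''q}{240\pi^2a^4}-\frac{V^2}{32\pi^2a^4}=(3\nu\Box-m^2)Q, \label{trace}
\end{equation}
where $Q=(F-V\sigma/4+\epsilon\psi)/2\pi^2a^2$. The constants $\gamma,c_1,c_0$ absorb the gravitational couplings and the renormalization freedom. The constant $\gamma$ vanishes for just one value of $\beta$.

Now let $\nu=0$, so that $V=m^2a^2$. The two independent components of (\ref{EL}) are
\begin{gather}
\gamma p'=U+\frac{V(F+\epsilon\psi)}{2\pi^2}, \label{evol}\\
C\equiv\gamma(\sigma'p+3q^2-3\sigma''^2)-W-\frac1{4\pi^2}\int_{\eta_-}^\eta V'(F+\epsilon\psi)\,ds+c_2=0, \label{fried}
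\end{gather}
with
\begin{align*}
U&=6c_1a^2(\sigma''+q)+c_0a^4+\frac{\sigma''q}{240\pi^2}-\frac{V^2(1+4\sigma)}{32\pi^2},\\
W&=3c_1a^2q+\frac{c_0a^4}4+\frac{q^2}{960\pi^2}-\frac{V^2\sigma}{32\pi^2}.
\end{align*}
Equation (\ref{evol}) is (\ref{trace}) multiplied by $a^4$. To check (\ref{fried}), use $W'=\sigma'U$ and $V'=2\sigma'V$ to obtain
\begin{equation}
C'=\sigma'\Bigl(\gamma p'-U-\frac{V(F+\epsilon\psi)}{2\pi^2}\Bigr). \label{bianchi}
\end{equation}
This is the conservation law $(a^4\rho)'=-\sigma'a^4\times\text{(trace)}$ for the tensor $E-\epsilon\xi$ with energy density $\rho$. Hence $C=a^4\rho$ for a suitable constant $c_2$. This constant is not random, because in the static era $\Omega$ is an eigenvector of the Hamiltonian and the noise carries no energy.

\subsection{Conformal coupling}

The series (\ref{psi}) converges only as a distribution. To isolate its singular part, define
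\[
w(\eta)=-\frac1{2\sqrt2}\Im\sum_{n\ge1}\frac{z_n}ne^{-2in\eta}.
\]
This is a Brownian loop, and its partial sums $w_J$ almost surely converge uniformly \cite{kahane}. So $w$ lies in the Banach space $\mathcal W$ of continuous real $\pi$-periodic functions of mean zero. Any $w\in\mathcal W$ determines coefficients $z_n$, and by Parseval's identity
\begin{equation}
\sum_n|z_n|^2/n^2\le C\|w\|_\infty^2 . \label{parseval}
\end{equation}

A \emph{history} is a $C^2$ function $\sigma$ equal to $\sigma_0$ for $\eta\le0$. Call a map $Y$ from histories to continuous functions \emph{retarded Lipschitz} if, for each $\tau>0$ and each bounded subset of $C^2[0,\tau]$, there is an $L$ such that on that subset
\[
\sup_{\eta_-\le s\le\eta}|Y[\sigma](s)-Y[\tilde\sigma](s)|\le L\|\sigma-\tilde\sigma\|_{C^2[0,\eta]}
\qquad(0\le\eta\le\tau).
\]

\begin{lemma}\label{l:modes}
Let $\nu=0$. For every history, $F$ is continuous, and $\psi=w'+H[\sigma]w$, where $H[\sigma]$ is a bounded linear map from $\mathcal W$ to $C[\eta_-,\tau]$. Both $F$ and $H$ are real analytic in $\sigma\in C^2$. The maps $F$ and $Hw$ are retarded Lipschitz, the latter with constant proportional to $\|w\|_\infty$.
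\end{lemma}

\begin{proof}
Allow complex $V$ in a bounded subset of $C^2[\eta_-,\tau]$ with $\Re V>-1/2$. All estimates below are uniform on this set. Put $I(\eta)=\int_{\eta_-}^\eta V$ and
\[
\vartheta_n=n\eta_-+\int_{\eta_-}^\eta\omega_n=n\eta+\frac I{2n}+O(n^{-3}).
\]
Write $u_n=(2\omega_n)^{-1/2}(\mu_ne^{-i\vartheta_n}+\lambda_ne^{i\vartheta_n})$. The mode equation is solved by
\[
\mu_n'=\frac{V'}{4\omega_n^2}e^{2i\vartheta_n}\lambda_n,\qquad
\lambda_n'=\frac{V'}{4\omega_n^2}e^{-2i\vartheta_n}\mu_n,
\]
with $\mu_n=1$, $\lambda_n=0$ at $\eta_-$. Gronwall's inequality gives $\lambda_n=O(n^{-2})$. Hence $\mu_n'$ and $\mu_n-1$ are $O(n^{-4})$. One integration by parts in the equation for $\lambda_n$ then gives $\lambda_n=O(n^{-3})$. Thus
\[
(2\omega_n)^{1/2}u_n=e^{-i\vartheta_n}+O(n^{-3}).
\]
The conjugate estimate holds for the holomorphic extension $\tilde u_n$ of $\bar u_n$. It follows that
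\[
n^2u_n\tilde u_n-\frac n2+\frac V{4n}=O(n^{-2}),\qquad
2nu_n^2=e^{-2in\eta}\Bigl(1-\frac{iI}n\Bigr)+r_n,
\]
with $r_n=O(n^{-2})$. So the series for $F$ converges uniformly. For real $V$, substitution in (\ref{psi}) gives
\[
\psi=w'-2Iw+\frac1{\sqrt2}\sum_n\Re(z_nr_n).
\]
By (\ref{parseval}) and the Schwarz inequality, the last series converges absolutely and is $O(\|w\|_\infty)$.

The summands of $F$ and the $r_n$ are holomorphic in $V$, and their values at $\eta$ depend only on $V$ on $[\eta_-,\eta]$. Cauchy's estimate on that interval bounds their derivatives with respect to $V$, at real $V\ge0$, by $O(n^{-2})$. Since $V=m^2e^{2\sigma}$, the remaining claims follow.
\end{proof}

Equations (\ref{evol}) and (\ref{fried}) therefore make sense as distributions for every history. Equations (\ref{F}) and (\ref{psi}) likewise extend $E[g]$ and the invariant part of $N[g]$ to every history. We write $X[\sigma](\eta)=\int_{\eta_-}^\eta\psi$, which is continuous and retarded Lipschitz.

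To include solutions that blow up, let $\mathcal S_\tau$ be the space of histories in $C^2[0,\tau]$ with one point $\infty$ added. The neighborhoods of $\infty$ are the complements of bounded sets. A solution with lifetime $\eta_*\le\tau$ is identified with $\infty$.

\begin{theorem}\label{t:cosmo}
Let $\nu=0$, $m\ge0$, $\gamma\neq0$ and $\sigma_0'(0)\ne0$.
\begin{itemize}
\item[(i)] For every $w\in\mathcal W$ and every $\epsilon$, Eqs.~(\ref{evol}) and (\ref{fried}) have a unique maximal solution on an interval $0<\eta<\eta_*$, with $\eta_*>0$. If $\eta_*<\infty$, then $|\log a|+|R|$ is unbounded. For $\tau<\eta_*$, the solution in $C^2[0,\tau]$ depends analytically on $\epsilon w$. In particular, the solutions with coarse-grained noise converge to it almost surely, with no further renormalization.
\item[(ii)] Let $\tilde X[\sigma]$ be any random family that is almost surely retarded Lipschitz and that has, for each fixed history, the same law as $X[\sigma]$. Then the equations with $\psi$ replaced by $\tilde X'$ have a unique maximal solution, and its law on $\mathcal S_\tau$ is that of the solution in (i).
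\item[(iii)] As $\epsilon\to0$, this law obeys a large deviation principle with speed $\epsilon^{-2}$. The rate at a history with metric $g$ is
\begin{equation}
\mathcal I[g]=\sup_f\Bigl\{E[g](f)-\tfrac12N[g](f,f)\Bigr\}, \label{rate}
\end{equation}
where $f$ runs over the invariant test tensors supported in $0<\eta<\tau$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Equation (\ref{evol}) is equivalent to
\[
\gamma p(\eta)=\gamma p_0+\int_0^\eta\Bigl(U+\frac{VF-\epsilon V'X}{2\pi^2}\Bigr)ds+\frac\epsilon{2\pi^2}\bigl[VX\bigr]_0^\eta
\]
for some constant $p_0$. So a solution is $C^3$ on $\eta\ge0$. At this regularity (\ref{bianchi}) holds as a distribution, so $C$ is constant for $\eta>0$. Equation (\ref{fried}) thus reduces to $C(0+)=0$.

We have $\gamma\sigma_0'(0)\neq0$ and
\[
\int_{\eta_-}^0V'\psi=V'(0)X(0)-\int_{\eta_-}^0V''X .
\]
Hence the condition $C(0+)=0$ fixes $p_0$ as a continuous affine function of $\epsilon X$ on $[\eta_-,0]$. The system becomes
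\begin{equation}
\sigma'''=\Phi[\sigma,\epsilon X[\sigma]],\qquad \Phi=p/6+2\sigma'q, \label{fde}
\end{equation}
with $\sigma,\sigma',\sigma''$ given at $0$. By Lemma \ref{l:modes}, the right side is retarded Lipschitz in $\sigma$ and analytic in $(\sigma,\epsilon w)$.

Integrating (\ref{fde}) three times gives a contraction in $C^2$ on a short interval. The same argument applies from any later time, with the earlier history held fixed. This proves existence and uniqueness.

If $|\log a|+|R|$ stays bounded on a finite interval, then $a''=a^3R/6-a$ shows that $\sigma$ is bounded in $C^2$. By (\ref{fde}), $\sigma'''$ is bounded as well, and the solution can be continued.

The derivative of the integral map with respect to $\sigma$ is a Volterra operator, so the identity minus it is invertible. By the analytic implicit function theorem, the condition $\eta_*>\tau$ is open in $\epsilon w$, and the solution is analytic there.

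(ii) Existence and uniqueness follow as in (i). Let $\sigma$ be the solution. For $\delta=\tau/r$ with $r$ an integer, define a history $\sigma_\delta$ recursively by
\[
\sigma_\delta'''(\eta)=\delta\Bigl\lfloor\delta^{-1}\Phi\bigl[\sigma_\delta,\epsilon\tilde X[\sigma_\delta]\bigr](j\delta)\Bigr\rfloor,
\qquad j\delta<\eta<(j+1)\delta .
\]
This scheme has countably many outcomes, and each step uses only the past. By the proof of Lemma \ref{l:law}, the law of $\sigma_\delta$ depends only on the laws of the $\tilde X$ at fixed histories. It is therefore the same as for $X$.

Fix $\tau'\le\tau$ with $\tau'<\eta_*$, and put $d(\eta)=\|\sigma_\delta-\sigma\|_{C^2[0,\eta]}$. Let $b(\delta)$ be the modulus of continuity of $\sigma'''$ on $[0,\tau']$. As long as $d\le1$,
\[
|\sigma_\delta'''-\sigma'''|(\eta)\le\delta+b(\delta)+L\,d(\eta).
\]
Gronwall's inequality gives $d(\tau')\to0$. If $\eta_*\le\tau$, letting $\tau'$ approach $\eta_*$ shows that the norm of $\sigma_\delta$ diverges. In either case $\sigma_\delta\to\sigma$ in $\mathcal S_\tau$ almost surely. The limiting laws for $X$ and $\tilde X$ are thus equal.

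(iii) By (i), the solution map $\mathcal W\to\mathcal S_\tau$ is continuous where $\eta_*>\tau$. Where $\eta_*\le\tau$, it is continuous by the argument just used, since nearby solutions converge on each $[0,\tau']$ with $\tau'<\eta_*$.

The Gaussian vector $\epsilon w$ obeys a large deviation principle with good rate function $\frac12\|z\|^2=\frac12\sum_n|z_n|^2$ \cite{ldp}. By the contraction principle, $\mathcal I[g]$ is the infimum of $\frac12\|z\|^2$ over those $z$ for which $g$ solves the equations with $\epsilon=1$.

At fixed $g$ this condition is linear in $z$. It reads $E[g](f)=\Re\langle v_f,z\rangle$ for all $f$, where $v_f\in\ell^2$ is real-linear in $f$ and $\|v_f\|^2=N[g](f,f)$. By the Riesz representation theorem, the infimum equals $\sup_f\{E[g](f)-\frac12\|v_f\|^2\}$. Both are infinite if no such $z$ exists.
\end{proof}

By (i), for each sample the expansion in $\epsilon$ has a positive radius of convergence on any compact interval where the noiseless solution exists. Its first-order term solves the homogeneous reduction of the equation of Ref.~\cite{mv}. Formula (\ref{rate}) gives a precise meaning to the weight $\exp(-E\,N^{-1}E/2\epsilon^2)$, with the noise kernel evaluated on the fluctuating metric itself.

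\subsection{Other couplings}

For $\nu\neq0$ the anomaly in (\ref{trace}) contains $R^2$. The natural requirement is then that the curvature be square integrable, that is, $\sigma\in H^2$. This requirement cannot be met, so Theorem \ref{t:cosmo} does not extend to any other coupling.

\begin{theorem}\label{t:nogo}
Let $\nu\neq0$ and $\epsilon\ne0$, with the other couplings arbitrary but fixed. Almost surely there is no sequence of smooth histories $\sigma_J$, with $J\to\infty$, that is bounded in $H^2[\eta_-,\tau]$ and solves (\ref{trace}) with noise $w_J$ on a common open subinterval.
\end{theorem}

\begin{proof}
Suppose there is such a sequence. Then $V$ and $R$ are bounded in $L^2$. Below, ``bounded'' means uniformly in $J$.

Write $u_n=(2n)^{-1/2}(\mu_ne^{-in\eta}+\lambda_ne^{in\eta})$, where now
\[
\mu_n'=-\frac{iV}{2n}(\mu_n+\lambda_ne^{2in\eta}),\qquad
\lambda_n'=\frac{iV}{2n}(\mu_ne^{-2in\eta}+\lambda_n).
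\]
Here $|\mu_n|^2-|\lambda_n|^2=1$. Up to errors $O(n^{-4})$, the initial values are $1$ and $\lambda_n^-=-V_-e^{-2in\eta_-}/4n^2$.

Put $v_n(\eta)=\int_{\eta_-}^\eta Ve^{-2ins}ds$. By Bessel's inequality, $(v_n)$ is bounded in $\ell^2$ uniformly in $\eta$. Two iterations of the equations give
\[
\mu_n=1-\frac{iI}{2n}+O(n^{-2}),\qquad
\lambda_n=\frac{iv_n}{2n}+\lambda_n^-+\frac{s_n}{n^2},
\]
where
\[
s_n=\frac14\int_{\eta_-}^\eta V\,(Ie^{-2ins}-v_n)\,ds+O(n^{-1}).
\]
By the inequalities of Bessel and Minkowski, $(s_n)$ is also bounded in $\ell^2$. Hence
\[
2nu_n^2=e^{-2in\eta}(1-iI/n)+iv_n/n+O(n^{-2}),
\]
and by (\ref{parseval}), $\psi-w_J'$ is bounded in $L^\infty$.

Next, $n^2|u_n|^2-n/2=n|\lambda_n|^2+n\Re(\bar\mu_n\lambda_ne^{2in\eta})$. Terms of size $|v_n|/n$ or $|s_n|/n$ are summable, so
\[
F=\frac d{d\eta}\int_{\eta_-}^\eta K(\eta-s)V(s)\,ds-V_-K(\eta-\eta_-)+O(1),
\]
where
\[
K(t)=\sum_n\frac{\cos2nt}{4n}=-\frac14\log|2\sin t|.
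\]
The restriction of $K$ to a finite interval is square integrable, and its Fourier transform is $O(|k|^{-1}\log|k|)$. So $F$ is bounded in $H^{-1/4}$, and $Q$ is bounded in $H^{-1}$.

Put $Y=3\nu Q-\gamma R$. On the subinterval, (\ref{trace}) says that
\[
(a^2Y')'+\frac{m^2}{3\nu}a^4Y
\]
is bounded in $L^1$. Powers of $a$ are bounded multipliers on $H^s$ for $|s|\le2$, and $L^1\subset H^{-1}$. So $(a^2Y')'$ is bounded in $H^{-1}$. As $Y$ is bounded in $H^{-1}$, it follows that $Y$ is bounded in $H^1$.

Therefore $F+\epsilon\psi$ is bounded in $L^2$, and $w_J'$ is bounded in $H^{-1/4}$. Thus $w\in H^{3/4}$ on the subinterval. Almost surely, a Brownian loop has this regularity on no interval.
\end{proof}

\section{Discussion}

The source of the Einstein-Langevin equation can be made to depend on the full metric while keeping its Gaussian law, causality, covariance and conservation. This holds on every globally hyperbolic spacetime and for every Hadamard state. With coarse-grained noise, the equation is consistent to all orders without symmetry. In the closed universe with conformal coupling, it defines a stochastic process with exact backreaction and no cutoff, whose law depends on the noise only through $N[g]$.

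The results have the following limits. The series of Theorem \ref{t:orders} is formal, and we have not removed the coarse graining in the inhomogeneous problem. Theorem \ref{t:cosmo} omits the inhomogeneous part of the noise and the exceptional value $\gamma=0$, and it does not eliminate the runaway solutions of fourth-order gravity. Theorem \ref{t:nogo} leaves open weaker notions of solution that would use additional counterterms.

Finally, Eq.~(\ref{EL}) treats the metric nonlinearly, but like its linear predecessor it retains only the first two cumulants of the stress-energy tensor. We do not claim that it reproduces the higher correlation functions of a quantum theory of gravity.

\end{document}
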